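\documentclass[a4paper,12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\radem}{\mathbf{r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LPReq}[1]{\mathit{LPR}_{#1}^{=}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[The Littlewood--Paley theorem for equal intervals]
{A short proof of the vector-valued Littlewood--Paley theorem
for equal intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and results}

Throughout, $(X,|\cdot|_X)$ is a complex Banach space, and $G$ is either
the circle $\T=\R/\Z$ or the line $\R$. The dual group $\hat G$, which is
$\Z$ or $\R$, carries counting or Lebesgue measure, and
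$e_\lambda(t)=e^{2\pi i\lambda t}$. An interval of length $\ell$ in
$\hat G$ is a set $[a,a+\ell)\cap\hat G$ with $a,\ell\in\hat G$ and
$\ell>0$. The Dirichlet kernel and the spectral projection of an interval
$I$ are
\[
  D_I(t)=\int_I e_\lambda(t)\ud\lambda,\qquad S_If=D_I*f .
\]

For scalar $f$, disjoint intervals $I_j$ of equal length and
$2\le p<\infty$, the $L^p$ norm of $(\sum_j|S_{I_j}f|^2)^{1/2}$ is
controlled by that of $f$. This is a theorem of L.~Carleson
\cite{Carleson}, reproved by A.~C\'ordoba \cite{Cordoba} and J.~L.\ Rubio
de Francia \cite{RdF83}. The restriction on the lengths was removed in
\cite{RdF85}. E.~Berkson, T.~A.\ Gillespie and J.~L.\ Torrea \cite{BGT}
studied the $X$-valued problem, where the square function is replaced by
\[
  \mathcal{S}f(t)=\Exp\Big|\sum_j\radem_jS_{I_j}f(t)\Big|_X
\]
and the $\radem_j$ are independent random signs on a probability space
$\Omega$.

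The case of equal intervals was settled by T.~P.\ Hyt\"onen, J.~L.\ Torrea
and D.~V.\ Yakubovich \cite{HTY}, who considered the following properties
of $X$:
\begin{align*}
  &\LPReq{p}(G,w): &
    \|\mathcal Sf\|_{L^p(G,w)}&\le C\|f\|_{L^p_X(G,w)},\\
  &\LPReq{\infty}(\T): &
    \|\mathcal Sf\|_{\exp L(\T)}&\le C\|f\|_{L^\infty_X(\T)},\\
  &\LPReq{\infty,1}(\T): &
    \|\mathcal Sf\|_{L^1(\T)}&\le C\|f\|_{L^\infty_X(\T)}.
\end{align*}
In each case one constant $C$ must serve for all $f$ and all finite
families of disjoint intervals of equal length. The weight $w$ is omitted
when $w=1$, and $\exp L$ is the Orlicz space of the function $e^s-1$. We
write $A_q$ for the Muckenhoupt classes and UMD for unconditionality of
martingale differences. Type~$2$ means that, for some $\tau$ and all finite
sequences in $X$,
\begin{equation}\label{eq:type}
  \Big(\Exp\Big|\sum_j\radem_jx_j\Big|_X^2\Big)^{1/2}
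  \le\tau\Big(\sum_j|x_j|_X^2\Big)^{1/2}.
\end{equation}
By Kahane's inequality, the first moment may be used on the left instead.

The purpose of this note is to give one short proof of both theorems of
\cite{HTY}.

\begin{theorem}[The circle]\label{thm:T}
For a Banach space $X$, each of the following assertions implies all the
others:
\begin{itemize}
\item[(a)] $X$ is UMD and of type $2$;
\item[(b)] $\LPReq{p}(\T,w)$ holds whenever $2\le p<\infty$ and
  $w\in A_{p/2}$;
\item[(c)] $\LPReq{p}(\T)$ holds for at least one $p\in[2,\infty)$;
\item[(d)] $\LPReq{\infty}(\T)$ holds;
\item[(e)] $\LPReq{\infty,1}(\T)$ holds.
\end{itemize}
\end{theorem}

\begin{theorem}[The line]\label{thm:R}
Assertion {\rm(a)} is also equivalent to each of the following:
\begin{itemize}
\item[(b$'$)] $\LPReq{p}(\R,w)$ holds whenever $2\le p<\infty$ and
  $w\in A_{p/2}$;
\item[(c$'$)] $\LPReq{p}(\R)$ holds for at least one $p\in[2,\infty)$.
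\end{itemize}
\end{theorem}

As in \cite{RdF83,HTY}, we first estimate smoothed projections and then
recover the sharp ones by a singular integral. The difference lies in the
first step. In \cite{HTY}, the smoothed multipliers are centred on a
lattice, the random sum is dualized by means of $B$-convexity, a second
duality brings in a theorem of Dodds and Sukochev, and the resulting
periodic estimate is summed over dyadic annuli. The line then requires
transference. We use instead the kernels
\begin{equation}\label{eq:idea}
  V_j=\big(\ell^{-1/2}D_{I_j}\big)\cdot
      \big(\ell^{-1/2}D_{(-\ell,\ell)}\big).
\end{equation}
The first factors are orthonormal, wherever the disjoint intervals $I_j$
lie, and the second factor does not depend on $j$. The whole step thus
becomes one application of Bessel's inequality, on $\T$ and $\R$ alike.

For the necessity of type $2$, the argument of \cite{HTY} passes through a
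two-parameter version of the inequality, the comparison of Gaussian and
Rademacher sums under finite cotype, and James's theorem on vectors of
equal norm. We keep its use of disjointly supported indicators, but give
them random signs and lengths $|x_j|_X^2$. None of the three steps is then
needed. The necessity of UMD is a standard matter, for which no
simplification is claimed; it is written out for completeness.

Several ingredients are old. The product \eqref{eq:idea} is the classical
construction of a Fourier transform equal to $1$ on a given set
\cite[Section~2.6]{Rudin}. Bessel's inequality in spaces of type $2$
(Lemma~\ref{lem:bessel}, which we prove) goes back to \cite{HJP,RS}; see
also \cite{Neerven}. A form of it is used by D.~Potapov, F.~Sukochev and
Q.~Xu \cite{PSX} for arbitrary intervals, together with duality and
estimates on annuli. In their work on Vilenkin groups, D.~Chen and G.~Hong
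\cite[Section~3]{CH} already replace the Gaussian comparison by the
inequalities of Khintchine and Jensen, as we do, while retaining the
two-parameter and equal-norm steps.

We use three classical facts about the Riesz projection
$R=S_{[0,\infty)}$, the Fourier multiplier with symbol $1_{[0,\infty)}$.
Let $Y$ be a Banach space and $1<p<\infty$, and let $N_p(Y)$ be the norm of
$R$ on $L^p_Y(\T)$.
\begin{itemize}
\item[(R1)] For either $G$, the space $Y$ is UMD if and only if $R$ is
  bounded on $L^p_Y(G)$ \cite{Bourgain,Burkholder}; see
  \cite[Chapter~5]{HNVW}. By Fubini's theorem, $L^2_Y(\Omega)$ is then UMD
  as well.
\item[(R2)] If $Y$ is UMD, then $R$ is bounded on $L^p_Y(G,w)$ for
  $w\in A_p$, and from $L^\infty_Y(\T)$ to $\exp L_Y(\T)$.
\item[(R3)] $N_2(Y)\le CN_4(Y)$ with an absolute constant $C$.
\end{itemize}
The last two belong to vector-valued Calder\'on--Zygmund theory
\cite{BCP,RRT}, combined with the John--Nirenberg inequality in the case of
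$\exp L$.

The implications (b)$\Rightarrow$(c)$\Rightarrow$(e),
(d)$\Rightarrow$(e) and (b$'$)$\Rightarrow$(c$'$) are trivial.
Section~\ref{sec:nec} derives (a) from either (e) or (c$'$), and
Section~\ref{sec:suff} derives (b), (b$'$) and (d) from (a). Together they
prove both theorems.

\section{Necessity of type $2$ and of UMD}\label{sec:nec}

We begin with a familiar averaged form of Kahane's contraction principle.
The principle itself says that
$\Exp|\sum_j\radem_ja_jx_j|_X\le2\,\Exp|\sum_j\radem_jx_j|_X$ for complex
numbers $|a_j|\le1$.

\begin{lemma}\label{lem:contr}
If $\xi_1,\dots,\xi_n\in L^1(\mu)$ are scalar functions of norm at least
$c>0$, then for all $x_1,\dots,x_n\in X$,
\[
  c\,\Exp\Big|\sum_j\radem_jx_j\Big|_X
  \le2\int\Exp\Big|\sum_j\radem_j\xi_j(s)x_j\Big|_X\ud\mu(s).
\]
\end{lemma}

\begin{proof}
Choose measurable $|a_j|\le1$ with $\int a_j\xi_j\ud\mu=c$. Then
$c\sum_j\radem_jx_j=\int\sum_j\radem_ja_j\xi_jx_j\ud\mu$. Take norms and
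expectations, and remove the $a_j$ by the contraction principle.
\end{proof}

\begin{lemma}\label{lem:type}
Each of {\rm(e)} and {\rm(c$'$)} implies that $X$ has type $2$.
\end{lemma}

\begin{proof}
Put $E=[0,\frac12)\subset G$ and $S_k=S_{[k,k+1)}$ for $k\in\Z$. Either
hypothesis gives a constant $A$ such that
\begin{equation}\label{eq:test}
  \int_E\Exp\Big|\sum_{|k|\le N}\radem_kS_kf(t)\Big|_X\ud t\le A
  \qquad\text{for all $N$, whenever } |f|_X\le1_E .
\end{equation}
Let $x_1,\dots,x_n$ be nonzero vectors with $\sum_j|x_j|_X^2=\frac12$.
Divide $E$ into intervals $E_j$ of lengths $|x_j|_X^2$, and put
$\phi_j=|E_j|^{-1/2}1_{E_j}$. For any signs $\eps_j=\pm1$, the function
$f=\sum_j\eps_j\phi_jx_j$ satisfies $|f|_X=1_E$. Thus \eqref{eq:test} says
that
\begin{equation}\label{eq:signs}
  \Big\|\sum_j\eps_j\xi_jx_j\Big\|_{L^1_X(E\times\Omega)}\le A,
  \qquad\text{where}\quad \xi_j=\sum_{|k|\le N}\radem_kS_k\phi_j .
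\end{equation}

The kernel $D=D_{[0,1)}$ has modulus $1$ on $\T$ and
$|\sin(\pi y)/(\pi y)|$ on $\R$. In both cases $|D(y)|\ge2/\pi$ for
$|y|\le\frac12$. Since
$S_k\phi_j(t)=\int_0^1e_k(t-y)D(t-y)\phi_j(y)\ud y$, Parseval's identity on
$[0,1)$ gives
\[
  \sum_{k\in\Z}|S_k\phi_j(t)|^2
  =\int_E|D(t-y)\phi_j(y)|^2\ud y\ge\frac4{\pi^2},\qquad t\in E.
\]
By Khintchine's inequality and monotone convergence, there is an absolute
$c>0$ such that $\|\xi_j\|_{L^1(E\times\Omega)}\ge c$ for $j=1,\dots,n$
once $N$ is large. Averaging \eqref{eq:signs} over the signs $\eps_j$ and
applying Lemma~\ref{lem:contr}, we get
$\Exp|\sum_j\radem_jx_j|_X\le2A/c$. By homogeneity, this is type $2$.
\end{proof}

\begin{lemma}\label{lem:umd}
Each of {\rm(e)} and {\rm(c$'$)} implies that $X$ is UMD.
\end{lemma}

For (e) we use the conformal invariance of mean oscillation
\cite[Chapter~VI]{Garnett}, followed by the usual passage from an
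$L^\infty$--BMO bound to an $L^2$ bound (compare \cite{MTX}).

\begin{proof}
Take the single interval $[0,N)$ and let $N\to\infty$. Under (c$'$), this
shows that $R$ is bounded on $L^p_X(\R)$, and (R1) applies. Under (e), it
gives $A\ge1$ such that $\|Rf\|_1\le A\|f\|_\infty$ for all
$f\in L^\infty_Z(\T)$ and all finite-dimensional subspaces $Z\ne\{0\}$ of
$X$. By (R1), it suffices to bound the finite number $N_2(Z)$ independently
of $Z$.

Regard $\T$ as the boundary of the unit disc. Let $\psi$ be an automorphism
of the disc, and $P_z$ the Poisson kernel at $z=\psi(0)$. Composition with
$\psi$ preserves the Hardy class $H^2$ and its conjugate, so
$R(f\circ\psi)=(Rf)\circ\psi-x$ for some $x\in Z$. Hence
\[
  \int_\T|Rf-x|_X\,P_z=\|R(f\circ\psi)\|_1\le A\|f\|_\infty .
\]
If $Q$ is an arc with centre $s$ and $z=(1-|Q|)e_1(s)$, then
$P_z\ge1/(18|Q|)$ on $Q$. Therefore
\[
  (Rf)^\#\le18A\|f\|_\infty,\qquad\text{where}\quad
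  g^\#(t)=\sup_{Q\ni t}\,\inf_{x\in Z}\frac1{|Q|}\int_Q|g-x|_X .
\]
The maximal theorem gives $\|(Rf)^\#\|_2\le CN_2(Z)\|f\|_2$. So
$\|(Rf)^\#\|_4\le C(AN_2(Z))^{1/2}\|f\|_4$ by Marcinkiewicz interpolation.
We now use the Fefferman--Stein inequality
$\|g-\hat g(0)\|_4\le C\|g^\#\|_4$, which follows from the scalar case
\cite{FS} applied to $|g-\hat g(0)|_X$. Together with (R3), it yields
\[
  N_2(Z)\le CN_4(Z)\le C'\big(AN_2(Z)\big)^{1/2}
\]
with absolute constants. Thus $N_2(Z)\le (C')^2A$.
\end{proof}

\section{Proof of the equal-interval estimates on the circle and the line}
\label{sec:suff}

Let $X$ satisfy (a), with $\tau$ as in \eqref{eq:type}, and fix disjoint
intervals $I_j=[a_j,b_j)\subset\hat G$, $1\le j\le n$, of length $\ell$.
Let $\gamma_1,\gamma_2,\dots$ be independent standard complex Gaussian
variables on $\Omega$, independent of the $\radem_j$. Denote by $Y$ the
space $X^n$ with the norm
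\[
  |(x_j)_j|_Y=\Big(\Exp\Big|\sum_{j=1}^n\gamma_jx_j\Big|_X^2\Big)^{1/2}.
\]
This norm does not change when the coordinates are multiplied by unimodular
scalars. Hence Lemma~\ref{lem:contr}, with $\xi_j=\gamma_j$ and
$\Exp|\gamma_j|=\sqrt\pi/2>2/3$, gives
\begin{equation}\label{eq:RG}
  \Exp\Big|\sum_j\radem_jx_j\Big|_X\le3\,|(x_j)_j|_Y .
\end{equation}
Since $Y$ embeds isometrically in the UMD space $L^2_X(\Omega)$, the bounds
(R2) hold for $Y$ with constants independent of $n$.

\begin{lemma}[Bessel's inequality]\label{lem:bessel}
If $u_1,\dots,u_n$ are orthonormal in $L^2(G)$ and $g\in L^2_X(G)$, then
\[
  \Big|\Big(\int_Gu_jg\Big)_j\Big|_Y\le\tau\|g\|_{L^2_X(G)} .
\]
\end{lemma}

\begin{proof}
By density, let $g=\sum_kh_kx_k$ be a finite sum, where
$h_k=|E_k|^{-1/2}1_{E_k}$ and the sets $E_k$ are disjoint. Adding
independent centred terms to a random sum does not decrease its second
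moment, so we may enlarge the system $(u_j)$ until its span contains every
$h_k$. The vectors $(\int u_jh_k)_j$ are then orthonormal, so the variables
$\Gamma_k=\sum_j\gamma_j\int u_jh_k$ are independent standard complex
Gaussians. By symmetry and \eqref{eq:type},
\[
  \Exp\Big|\sum_j\gamma_j\int u_jg\Big|_X^2
  =\Exp\Big|\sum_k\Gamma_kx_k\Big|_X^2
  =\Exp\Big|\sum_k\radem_k\Gamma_kx_k\Big|_X^2
  \le\tau^2\sum_k|x_k|_X^2=\tau^2\|g\|_2^2 .\qedhere
\]
\end{proof}

We come to the main point. Put
\[
  J=(-\ell,\ell)\cap\hat G,\qquad V_j=\ell^{-1}D_{I_j}D_J,\qquad
  K=\ell^{-1}|D_J|^2 .
\]
These kernels are integrable, being products of two $L^2$ functions.

\begin{lemma}\label{lem:main}
Let $f:G\to X$ be strongly measurable, bounded and compactly supported.
Then $S_{I_j}f=S_{I_j}(V_j*f)$, and
\[
  \big|(V_j*f(t))_j\big|_Y\le\tau\big(K*|f|_X^2(t)\big)^{1/2},
  \qquad t\in G.
\]
\end{lemma}

\begin{proof}
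If $\lambda\in I_j$, then $\lambda-I_j\subset J$, and so
$\hat V_j(\lambda)=\ell^{-1}(1_{I_j}*1_J)(\lambda)=1$. This proves the
identity. By Plancherel's theorem, the functions $u_j=\ell^{-1/2}D_{I_j}$
are orthonormal. The inequality is Lemma~\ref{lem:bessel} for
$g(y)=\ell^{-1/2}D_J(y)f(t-y)$.
\end{proof}

The kernel $D_J(y)$ equals $\sin((2\ell-1)\pi y)/\sin(\pi y)$ on $\T$,
where we take $|y|\le\frac12$, and $\sin(2\ell\pi y)/(\pi y)$ on $\R$. Thus
$K$ is a multiple of a Fej\'er kernel, and
\[
  0\le K(y)=K(-y)\le\min\big\{4\ell,\ (4\ell y^2)^{-1}\big\}.
\]
The majorant decreases in $|y|$ and has integral $4$ over $\R$. Hence
$K*h\le4Mh$ for $h\ge0$, where $M$ is the Hardy--Littlewood maximal
operator. It follows that, uniformly in $\ell$,
\begin{equation}\label{eq:fejer}
  \|K*h\|_{L^q(G,w)}\le C\|h\|_{L^q(G,w)},
  \qquad 1\le q<\infty,\quad w\in A_q .
\end{equation}
Indeed, for $q>1$ the operator $M$ is bounded on $L^q(G,w)$ by
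Muckenhoupt's theorem. For $q=1$ we have
$\int(K*h)w=\int h\,(K*w)\le4\int h\,Mw\le C\int hw$ by the definition of
$A_1$.

\begin{proof}[Proof of {\rm(b)}, {\rm(b$'$)} and {\rm(d)}]
Let $f$ be as in Lemma~\ref{lem:main}, and define the $Y$-valued functions
\[
  g_a=\big(e_{-a_j}\cdot(V_j*f)\big)_j,\qquad
  g_b=\big(e_{-b_j}\cdot(V_j*f)\big)_j .
\]
Since $1_{I_j}=1_{[a_j,\infty)}-1_{[b_j,\infty)}$, we have
\[
  S_{I_j}f=S_{I_j}(V_j*f)=e_{a_j}(Rg_a)_j-e_{b_j}(Rg_b)_j .
\]
The norm of $Y$ ignores the unimodular factors. So \eqref{eq:RG} and
Lemma~\ref{lem:main} give, almost everywhere,
\begin{equation}\label{eq:pointwise}
  \mathcal Sf\le3|Rg_a|_Y+3|Rg_b|_Y,\qquad
  |g_a|_Y=|g_b|_Y\le\tau\big(K*|f|_X^2\big)^{1/2}.
\end{equation}

Let $2\le p<\infty$ and $w\in A_{p/2}\subset A_p$. By
\eqref{eq:pointwise}, (R2), and \eqref{eq:fejer} with $q=p/2$,
\[
  \|\mathcal Sf\|_{L^p(G,w)}
  \le C\big\|K*|f|_X^2\big\|_{L^{p/2}(G,w)}^{1/2}
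  \le C'\|f\|_{L^p_X(G,w)} .
\]
The functions $f$ considered are dense in $L^p_X(G,w)$, and each $S_{I_j}$
is bounded there by (R2). This proves (b) and (b$'$). For $G=\T$ and any
$f\in L^\infty_X(\T)$, \eqref{eq:pointwise} and (R2) give in the same way
\[
  \|\mathcal Sf\|_{\exp L(\T)}
  \le C\big\|K*|f|_X^2\big\|_{L^\infty(\T)}^{1/2}
  \le2C\|f\|_{L^\infty_X(\T)},
\]
which is (d). Theorems \ref{thm:T} and \ref{thm:R} are proved.
\end{proof}

\end{document}
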